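# Aggregation with high probability and without boundedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Audibert proved an oracle inequality in expectation for every loss satisfying his variance inequality, and asked for a tight exponential version. We prove one under the same hypothesis, with no boundedness or tail assumption and with an asymptotically exact leading constant. For exp-concave losses on convex sets we also remove the factor $\log n$ that his theorem produces. These results determine the optimal high-probability rates of model selection aggregation and convex aggregation of arbitrary densities under misspecification, answering a question of Compton, Lugosi, Mourtada, Qian and Zhivotovskiy. We also find the optimal exponent in $L_q$-regression when both the response and the dictionary satisfy only moment conditions, another problem posed by Audibert.

## 1. Setting and previous results

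Let $S=(Z_1,\dots,Z_n)$ be i.i.d. with unknown law $P\in\mathcal P$. A predictor $g\in\bar{\mathcal G}$ has loss $L(z,g)\in(-\infty,\infty]$ and risk $R(g)=\mathbb E L(Z,g)$. The reference set $\mathcal G\subset\bar{\mathcal G}$ carries a prior $\pi$. We write $Pu=\int u\,dP$, and $K(\cdot,\cdot)$ for the Kullback–Leibler divergence. The failure probability is $\varepsilon\in(0,1/e]$, and
$$\Lambda=\log(1/\varepsilon),\qquad \Lambda_2=\log(2/\varepsilon),\qquad \Lambda_4=\log(4/\varepsilon).$$

Fix $\lambda>0$ and a real function $\delta(z,g,h)$. Audibert's **variance inequality** [1] requires that for each probability $w$ on $\mathcal G$ there be a probability $\hat\pi(w)$ on $\bar{\mathcal G}$ such that, for all $P\in\mathcal P$,
$$\mathbb E_{Z\sim P}\,\mathbb E_{h\sim\hat\pi(w)}\log \mathbb E_{g\sim w}\,e^{\lambda[L(Z,h)-L(Z,g)-\delta(Z,g,h)]}\le0. \tag{V}$$
Mixable losses, including exp-concave losses, satisfy (V) with $\delta=0$. Put
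$$\mathcal E(\mu,\rho)=\mathbb E_{h\sim\mu}\mathbb E_{g\sim\rho}\big[R(h)-R(g)-\mathbb E\,\delta(Z,g,h)\big].$$
As in [1], all maps are assumed measurable and these expectations well defined. A *comparator* is a probability $\rho$ on $\mathcal G$ with finite average risk and $K(\rho,\pi)<\infty$. We use (V) only for $w$ equivalent to $\pi$.

The main theorem of [1], Theorem 3.1, states that under (V) the randomizing distribution $\hat\mu$ of the SeqRand algorithm satisfies, for every $\rho$,
$$\mathbb E\,\mathcal E(\hat\mu,\rho)\le \frac{K(\rho,\pi)}{\lambda(n+1)}. \tag{1}$$
Since $\mathcal E$ can be negative, Markov's inequality does not apply. Indeed, progressive mixture rules can have deviations of order $n^{-1/2}$ [2]. The best high-probability results I know are the following.

* **Bounded losses.** After [2, 3, 4], van der Hoeven, Zhivotovskiy and Cesa-Bianchi [5] proved the bound $[2K(\rho,\pi)+8\max(1,\lambda B)\Lambda]/(\lambda n)$ for $\lambda$-exp-concave losses with differences bounded by $B$.
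* **Logarithmic loss with $M$ arbitrary densities.** Compton et al. [6] proved the bound $75\log(2M)\Lambda_2/n$ when $P$ belongs to the dictionary, and $O((M+\Lambda\log M)/n)$ when $P$ belongs to its convex hull. These match known lower bounds [7]. Under misspecification, their model selection bound has $n$ inside the logarithm and their convex bound has extra squared logarithms. They leave the optimal rates open [6, Section 7].
* **Exp-concave losses on convex subsets of $\mathbb R^d$.** Mehta [8] obtained $O((d\log n+\Lambda)/n)$ for bounded Lipschitz losses. Puchkin and Zhivotovskiy [9] removed the $\log n$ under an additional local-norm assumption, which implies boundedness.
* **Heavy-tailed $L_q$-regression.** The rates in [1, Section 7] for $q>1$ hold in expectation and require a uniformly bounded dictionary. Mendelson [10] treats unbounded dictionaries for $q=2$ under a norm-equivalence assumption.

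## 2. New results

### The algorithm

Let $f(z,g,h)=e^{-\lambda[L(z,g)+\delta(z,g,h)]}$. Fix $\alpha\in(0,1)$ and $\kappa\ge0$. Given a sequence $z_1,z_2,\dots$, start from $w_0=\pi$. At step $t\ge1$, draw $h_t\sim\hat\pi(w_{t-1})$ and set
$$\ell_t(z,g)=\frac{f(z,g,h_t)}{\mathbb E_{g'\sim w_{t-1}}f(z,g',h_t)},\qquad
w_t(dg)=\frac{\big(1-\alpha+\alpha\ell_t(z_t,g)\big)\,w_{t-1}(dg)+\kappa\,\pi(dg)}{1+\kappa}. \tag{2}$$
If the denominator of $\ell_t(z,\cdot)$ is $0$ or $\infty$, put $\ell_t(z,\cdot)=1$. Thus $\mathbb E_{w_{t-1}}\ell_t(z,\cdot)=1$ always.

SeqRand corresponds to $\alpha=1$, $\kappa=0$. Damping by $\alpha$ is the Soft-Bayes update [11], and $\alpha=1/2$ gives the midpoint correction of [5]. Mixing in the prior is the Fixed Share update [12].

For $c\ge0$, define an estimator as follows. Put
$$N=\lceil\alpha n\rceil,\qquad \kappa=\frac{c\alpha}{(1-\alpha)^2n}.$$
**Shuffle the sample uniformly at random, run (2), and output one of $h_1,\dots,h_N$ uniformly at random.** Let $\hat\mu$ be the law of the output given $S$.

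**Theorem 1.** Assume (V). Let $\rho$ be a comparator and $K=K(\rho,\pi)$. In each of the following cases, with probability at least $1-\varepsilon$,
$$\mathcal E(\hat\mu,\rho)\le\frac1{\lambda n}\left[\frac K{\alpha^2}+\frac D{(1-\alpha)^2}\right]. \tag{3}$$

* (a) If $c=\Lambda$, then $D=(K+2)\Lambda$.
* (b) If $c=2$, so that the algorithm need not know $\varepsilon$, then $D=(K+3+\log\Lambda)\Lambda$.
* (c) If $g\mapsto L(z,g)+\delta(z,g,h)$ has oscillation at most $B$ for all $z,h$, then $D=(1+\lambda B)\Lambda+c$.

Moreover, (3) holds in expectation with $D=c$. In particular, (a) with $\alpha=1/(1+\Lambda^{1/3})$ gives
$$\boxed{\ \mathcal E(\hat\mu,\rho)\le\frac{(K(\rho,\pi)+2)\,(1+\Lambda^{1/3})^3}{\lambda n}\le\frac{8\,(K(\rho,\pi)+2)\log(1/\varepsilon)}{\lambda n}.\ } \tag{4}$$

As in (1), the risk is averaged over $\hat\mu$. For a convex loss, the deterministic predictor $\mathbb E_{\hat\mu}h$ does at least as well. Corollary 4 shows that the product $K\Lambda$ and its asymptotic coefficient $1$ in (4) cannot be improved.

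When $\delta$ does not depend on $h$, no shuffling or intermediate draws are needed. For $M$ predictors the weights then take $O(nM)$ operations.

**Theorem 2.** Assume (V) with $\delta$ independent of $h$. Run (2) on $Z_1,\dots,Z_n$ with $\alpha=1/2$ and $\kappa=2\Lambda_2/(n+1)$, and let $\bar w=\frac1{n+1}\sum_{t=0}^nw_t$. For each comparator $\rho$, with $K=K(\rho,\pi)$ and probability at least $1-\varepsilon$,
$$\mathcal E(\hat\pi(\bar w),\rho)\le\frac{2K+4(K+3)\Lambda_2}{\lambda(n+1)}.$$

On a $d$-dimensional convex set, (1) with the uniform prior gives order $d\log n/n$. The next theorem removes the logarithm, both in expectation and in deviation.

**Theorem 3.** Let $\Theta\subset\mathbb R^d$ be compact and convex, with nonempty interior. Suppose that $\theta\mapsto e^{-\lambda L(z,\theta)}$ is continuous and concave for each $z$, and that $R$ attains a finite minimum at $\theta^*$. For each $\beta\in(0,1/2]$ there is an estimator $\hat\theta\in\Theta$ such that, for every $\varepsilon$, with probability at least $1-\varepsilon$,
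$$R(\hat\theta)-R(\theta^*)\le\frac{45d/\beta+(72+4b)\Lambda_4}{\lambda n},\qquad b=\log(7d+4\beta\Lambda_4).$$
If $L(z,\cdot)$ has oscillation at most $B$, then $b$ may be replaced by $\min(b,\lambda B)$.

Taking $\beta=\frac12\min(1,d/\Lambda_4)$ gives
$$R(\hat\theta)-R(\theta^*)\le\frac{90d+(162+4\log(9d))\Lambda_4}{\lambda n}. \tag{5}$$
Taking $\beta=1/2$ and integrating the tail gives expected excess risk $O(d/(\lambda n))$. No Lipschitz, smoothness or boundedness assumption is needed. Unlike the estimator in [9], ours is not the empirical risk minimizer.

**Corollary 4 (misspecified density aggregation).** Let $M\ge2$.

(i) Let $Q$ be the infimum of the numbers $Q'$ with the following property: for all densities $p_1,\dots,p_M$ there is an estimator $\hat p$ such that, for every $P$,
$$K(P,\hat p)\le\min_jK(P,p_j)+Q'$$
with probability at least $1-\varepsilon$. Then
$$(1-\varepsilon^{1/n})\log M\ \le\ Q\ \le\ \min\left\{\log M,\ \frac{(\log M+2)(1+\Lambda^{1/3})^3}{n}\right\}.$$
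Hence $Q\asymp\min(1,\Lambda/n)\log M$ with universal constants. If $M\to\infty$, $\Lambda\to\infty$ and $\Lambda=o(n)$, then $Q=(1+o(1))\Lambda\log M/n$.

(ii) For all densities $p_1,\dots,p_M$ there is an estimator such that, for every $P$, with probability at least $1-\varepsilon$,
$$K(P,\hat p)\le\min_{p\in\operatorname{conv}\{p_1,\dots,p_M\}}K(P,p)+C\,\frac{M+\Lambda\log M}{n},$$
where $C$ is universal.

For $n\ge M$ and $e^{-n}<\varepsilon<e^{-1}$, the rate in (ii) is optimal already in the well-specified case [6, 7].

**Theorem 5 (moment conditions only).** Let $L((x,y),g)=|y-g(x)|^q$ and $|\mathcal G|=M$. Let $1<q\le s\le r\le\infty$ with $s<\infty$. Assume $\|Y\|_s\le1$ and $\|g(X)\|_r\le1$ for all $g\in\mathcal G$. Put
$$\gamma=1-\max\left\{\frac{q-1}s+\frac1r,\ \frac q{s+2-2s/r}\right\}.$$
There is an estimator such that, with probability at least $1-\varepsilon$,
$$R(\hat g)-\min_{\mathcal G}R\le C\left(\frac{\log M+\Lambda}{n}\right)^{\gamma},\qquad C=C(q,s,r).$$
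The exponent is optimal. For $e^{-n}\le\varepsilon\le1/8$ there is a two-element dictionary such that every estimator has, under some admissible $P$, excess risk at least $C^{-1}(\Lambda/n)^\gamma$ with probability greater than $\varepsilon$.

For $r=\infty$ these are the exponents of [1], now in deviation.

## 3. Two lemmas

The main difficulty is that the comparator's weight can become very small, which makes a single observation very costly. We show that Fixed Share then contributes a negative regret term. This term is linear in the inverse weight, whereas the cost is only logarithmic in it.

We repeatedly use the variational inequality
$$\mathbb E_\rho\phi\le K(\rho,w)+\log\mathbb E_we^\phi. \tag{6}$$
Run (2) for $N$ steps on any sequence, and fix $\rho$ with $K=K(\rho,\pi)<\infty$. Define
$$v_t=\frac{dw_t}{d\pi},\qquad U=\frac1N\sum_{t=0}^{N-1}\mathbb E_\rho\frac1{v_t},\qquad x_t(z)=\mathbb E_{g\sim\rho}\log\ell_t(z,g),\qquad \bar x=\frac1N\sum_{t=1}^Nx_t,$$
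$$\psi(x)=\frac1\alpha\log(1-\alpha+\alpha e^x),\qquad x\in[-\infty,\infty).$$
The function $\psi$ is increasing, convex and bounded below. By induction $v_t\ge(1-\alpha)^t$. By (6),
$$x_t\le K(\rho,w_{t-1})=K+\mathbb E_\rho\log(1/v_{t-1}). \tag{7}$$
So $U$ and the $\psi(x_t)$ are bounded by deterministic constants.

**Lemma 6.** For every sequence and all draws $h_t$,
$$\sup_z\bar x(z)\le K+\log U,\qquad \sum_{t=1}^N\psi(x_t(z_t))\le\frac{K+N\kappa(1-U)}{\alpha}.$$

*Proof.* The first claim follows by averaging (7) and applying Jensen's inequality.

For the second, let $\tilde v_t=(1-\alpha+\alpha\ell_t(z_t,\cdot))v_{t-1}$. This is a probability density with respect to $\pi$. By (2), $\tilde v_t/v_t=1+\kappa(1-1/v_t)$. Telescoping, and using $v_0=1$, we obtain
$$\sum_{t=1}^N\log(1-\alpha+\alpha\ell_t(z_t,\cdot))
=\log\tilde v_N+\sum_{t=1}^{N-1}\log\frac{\tilde v_t}{v_t}
\le\log\tilde v_N+\kappa\sum_{t=0}^{N-1}\Big(1-\frac1{v_t}\Big).$$
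Integrate against $\rho$. By convexity of $\psi$, the left side is then at least $\alpha\sum_t\psi(x_t(z_t))$. By (6), $\mathbb E_\rho\log\tilde v_N\le K$. ∎

**Lemma 7.** Let $X$ take values in $[-\infty,\infty)$. If $b\ge0$ and $0<\eta\le(1-\alpha)/(1+b)$, then
$$\mathbb E\exp\big(\eta\,[\mathbb E(X\wedge b)-\psi(X)]\big)\le1.$$

*Proof.* We claim that $\psi(x)\ge-\eta^{-1}\log(1-\eta x)$ for $x\le b$. Both sides vanish at $0$. Their derivatives are, respectively,
$$\frac1{1-(1-\alpha)(1-e^{-x})}\qquad\text{and}\qquad\frac1{1-\eta x}.$$
For $0\le x\le b$ we have $(1-\alpha)(1-e^{-x})\ge(1-\alpha)x/(1+x)\ge\eta x$. For $x\le0$ we have $(1-\alpha)(1-e^{-x})\le(1-\alpha)x\le\eta x$. This proves the claim.

Since $\psi$ is increasing, $e^{-\eta\psi(x)}\le1-\eta(x\wedge b)$ for all $x$. Take expectations and use $1-u\le e^{-u}$. ∎

## 4. Proof of Theorem 1

Let $\sigma$ be the random permutation and $Z_i'=Z_{\sigma(i)}$.

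**Step 1: reduction to $\bar x$.** For $Z\sim P$ independent of the run, the denominator of $\ell_t(Z,\cdot)$ is almost surely finite by (V). It is almost surely positive because $\rho\ll w_{t-1}$ and $\rho$ has finite risk. Hence
$$\lambda[L(Z,h_t)-L(Z,g)-\delta(Z,g,h_t)]
=\log\ell_t(Z,g)+\log\mathbb E_{g'\sim w_{t-1}}e^{\lambda[L(Z,h_t)-L(Z,g')-\delta(Z,g',h_t)]}.$$
Integrate over $Z$, $g\sim\rho$ and $h_t\sim\hat\pi(w_{t-1})$, and apply (V). Averaging over $t$ and the remaining internal randomness gives
$$\lambda\,\mathcal E(\hat\mu,\rho)\le\mathbb E[P\bar x\mid S]. \tag{8}$$

**Step 2: shuffling turns regret into a hold-out bound.** Let $\hat P$ be the empirical measure of $Z'_N,\dots,Z'_n$. It uses $m=n-N+1\ge(1-\alpha)n$ points.

Fix $t\le N\le i\le n$. Condition on $S$, on $\sigma(1),\dots,\sigma(t-1)$ and on $h_1,\dots,h_t$. Then the function $x_t$ is fixed, and each of $\sigma(t)$ and $\sigma(i)$ is uniform on the unused indices. Therefore
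$$\mathbb E[\psi(x_t(Z_i'))\mid S]=\mathbb E[\psi(x_t(Z_t'))\mid S].$$
Convexity of $\psi$ and Lemma 6 now give
$$\mathbb E[\hat P\psi(\bar x)\mid S]\le\frac K{\alpha N}+\frac\kappa\alpha\,\mathbb E[1-U\mid S].$$
Put $V=(1-\alpha)^2n$ and $W=V\,[P\bar x-\hat P\psi(\bar x)]$. Since $\kappa/\alpha=c/V$ and $N\ge\alpha n$, inequality (8) yields
$$\lambda\,\mathcal E(\hat\mu,\rho)\le\frac K{\alpha^2n}+\frac{\mathbb E[W+c(1-U)\mid S]}V. \tag{9}$$
It remains to bound the last numerator by $D$.

**Step 3: an exponential moment with a random scale.** Let $\mathcal F$ be generated by $Z_1',\dots,Z_{N-1}'$ and $h_1,\dots,h_N$. Both $\bar x$ and $U$ are $\mathcal F$-measurable. Without conditioning on $S$, the points $Z_N',\dots,Z_n'$ are i.i.d. with law $P$ and independent of $\mathcal F$. Put
$$y=\max(\log U,0),\qquad \tau_0=1+K,\qquad \tau=\tau_0+y.$$
By Lemma 6, $\bar x\le\tau-1$. Conditionally on $\mathcal F$, apply Lemma 7 to each $\bar x(Z'_i)$ with $b=\tau-1$ and $\eta=V/(m\tau)\le(1-\alpha)/\tau$. Multiplying over $i$ gives
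$$\mathbb E[e^{W/\tau}\mid\mathcal F]\le1.$$
By Jensen's inequality, $\mathbb E[W\mid\mathcal F]\le0$. Together with (9), this proves the claim in expectation. By Markov's inequality, with probability at least $1-\varepsilon$,
$$\mathbb E[e^{W/\tau}\mid S]\le e^\Lambda. \tag{10}$$

In case (c) we have $\bar x\le\lambda B$, so the same argument applies with the constant $\tau=1+\lambda B$. Then (10) and Jensen's inequality give $\mathbb E[W\mid S]\le(1+\lambda B)\Lambda$. This proves (c).

**Step 4: the term $-cU$ pays for the random scale.** For all $u$,
$$\tau u\le\tau_0e^u+\tau\log(\tau/\tau_0)-\tau,$$
as one sees by maximizing $\tau u-\tau_0e^u$. Also
$$\tau\log(\tau/\tau_0)-\tau+\tau_0=\int_0^y\log(1+t/\tau_0)\,dt\le y^2/2.$$
Taking $u=W/\tau-\Lambda$ gives
$$W\le\tau\Lambda+\tau_0\big(e^{W/\tau-\Lambda}-1\big)+y^2/2.$$
Since $\tau_0$ is deterministic, on the event (10) we obtain
$$\mathbb E[W+c(1-U)\mid S]\le(1+K)\Lambda+\mathbb E[G\mid S],\qquad G=\Lambda y+\frac{y^2}2+c(1-U).$$
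If $U\le1$, then $G\le c$. If $U>1$, then $U-1=e^y-1\ge y+y^2/2$, and there are two cases.

* For $c=\Lambda\ge1$ we get $G\le0$.
* For $c=2$ we get $G\le\Lambda y-(e^y-1)\le\Lambda\log\Lambda$.

Thus $G\le\Lambda$ in case (a), and $G\le2+\Lambda\log\Lambda\le(2+\log\Lambda)\Lambda$ in case (b). Substitution in (9) proves both.

Finally, $\alpha=1/(1+\Lambda^{1/3})$ satisfies $\alpha^{-2}+\Lambda(1-\alpha)^{-2}=(1+\Lambda^{1/3})^3$, which gives (4). ∎

## 5. Proof of Theorem 2

Take $\alpha=1/2$ and $N=n+1$, and add an independent observation $Z_N$ for the analysis. For now let $\kappa\ge0$ be arbitrary. Fix $b\ge0$ and $\eta=1/(2(1+b))$. By Lemma 7,
$$\exp\Big(\eta\sum_{i\le t}\big[P(x_i\wedge b)-\psi(x_i(Z_i))\big]\Big)$$
is a supermartingale. Markov's inequality and Lemma 6 show that, for each $u>0$, with probability at least $1-e^{-u}$,
$$\sum_{t=1}^NP(x_t\wedge b)\le2K+2N\kappa(1-U)+2(1+b)u. \tag{11}$$
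Neither side depends on $Z_N$. This inequality holds for any nonnegative $f(z,g)$ and does not use (V).

Define $x(z)=\mathbb E_\rho\log f(z,\cdot)-\log\mathbb E_{\bar w}f(z,\cdot)$. As in Step 1, $\lambda\mathcal E(\hat\pi(\bar w),\rho)\le Px$. For $P$-almost every $z$,
$$e^{-x}=\frac1N\sum_te^{-x_t},\qquad\text{and hence}\qquad x\le\bar x\le K+\log U. \tag{12}$$
Where $x$ is finite, apply $\min(a,1)\ge1-e^{-a}$ to $a=x_t-x$ and average over $t$. This gives
$$x\le\frac1N\sum_t\big(x_t\wedge(x+1)\big)\le\frac1N\sum_t\big(x_t\wedge(K+1+\log U)\big). \tag{13}$$
The resulting bound is trivial where $x=-\infty$.

For each integer $k\ge1$, apply (11) with $b_k=(k+1)(K+2)-1$ and $u=k\Lambda_2$. The failure probabilities sum to $\sum_k(\varepsilon/2)^k\le\varepsilon$. On the remaining event, take the least $k\ge1$ with $\log U\le k(K+2)$. Then $K+1+\log U\le b_k$. Since $N\kappa=2\Lambda_2$, (11) and (13) give
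$$N\,Px\le2K+4(K+3)\Lambda_2+2\Lambda_2\big[(k+2)(k-1)(K+2)-2U\big].$$
The bracket is negative for $k=1$. For $k\ge2$, put $a=(k-1)(K+2)$. Minimality of $k$ gives $U>e^a\ge a^2$. Also $k+2\le4(k-1)\le2a$. So the bracket is negative in this case too. ∎

## 6. Proof of Theorem 3

We follow the plan of [6]: localize on half of the sample, smooth, and aggregate on the other half. In place of their covering arguments we use a tempered posterior, as in [13], and volume comparisons by homothety, as in [14].

**The estimator.** Write $f_\theta(z)=e^{-\lambda L(z,\theta)}$ and $m=\lceil n/2\rceil$. Let $\nu$ have Lebesgue density proportional to $\prod_{i\le m}f_\theta(Z_i)^\beta$ on $\Theta$. Set
$$f_\nu=\mathbb E_\nu f_\theta,\qquad \tilde f_\theta=\tfrac12(f_\theta+f_\nu).$$
On the other $n-m$ observations, run (2) with $\tilde f$ in place of $f$, prior $\nu$, $\alpha=1/2$ and $\kappa=0$. Let $\bar w$ be the average of $w_0,\dots,w_{n-m}$. Output $\hat\theta=\frac12(\mathbb E_{\bar w}\theta+\mathbb E_\nu\theta)$. Concavity gives
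$$f_{\hat\theta}\ge\mathbb E_{\bar w}\tilde f_\theta. \tag{14}$$

For $\Phi\ge0$, $\theta_0\in\Theta$ and $s\in(0,1)$, a change of variables gives
$$\int_\Theta\Phi(\theta)\,d\theta\ge s^d\int_\Theta\Phi((1-s)\theta_0+s\theta)\,d\theta. \tag{15}$$

**Lemma 8.** Let $T:\Theta\to[0,\infty]$ be convex with minimum $0$, and let $\nu$ be a probability with density proportional to $e^{-T}$. Suppose $T(\theta_0)<\infty$. Then:

1. $\mathbb E_\nu T\le d$.
2. Every continuous concave $\phi\ge0$ satisfies $\phi(\theta_0)\le(d+1+T(\theta_0))\,\mathbb E_\nu\phi$.
3. The law $\rho$ of $(\theta_0+\theta)/2$, for $\theta\sim\nu$, satisfies $K(\rho,\nu)\le d\log2+T(\theta_0)/2$.

*Proof.* Part 1 is standard. Apply (15) to $e^{-T}$, centred at a minimizer of $T$. This gives $1\ge s^d\mathbb E_\nu e^{(1-s)T}\ge s^de^{(1-s)\mathbb E_\nu T}$. Take logarithms, divide by $1-s$ and let $s\uparrow1$.

For part 2, apply (15) to $\phi e^{-T}$ to obtain
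$$\mathbb E_\nu\phi\ge s^de^{-(1-s)T(\theta_0)}\big[(1-s)\phi(\theta_0)+s\,\mathbb E_\nu\phi\big].$$
Solve for $\phi(\theta_0)$ and let $s\uparrow1$.

For part 3, $K(\rho,\nu)=d\log2+\mathbb E_\nu[T((\theta_0+\theta)/2)-T(\theta)]$. Now use convexity and $T\ge0$. ∎

**Step 1: a Hellinger functional.** Put $u_\theta=f_\theta/f_{\theta^*}$, which is defined $P$-almost everywhere. Optimality of $\theta^*$ and concavity give $P[s^{-1}\log(1+s(u_\theta-1))]\le0$ for $0<s<1$. Monotone convergence as $s\downarrow0$ yields $Pu_\theta\le1$. This is the known central condition [15].

For $u\ge0$ with $Pu\le1$, let $H(u)=1-P\sqrt u$. This functional is convex, takes values in $[0,1]$, and satisfies $P(1-\sqrt u)^2\le2H(u)$. Since
$$u^{-1/2}-1=(1-\sqrt u)+(1-\sqrt u)^2/\sqrt u$$
and $-\log u\le2(u^{-1/2}-1)$, we have
$$u\ge\tfrac14\quad\Longrightarrow\quad Pu^{-1/2}\le1+5H(u)\quad\text{and}\quad-P\log u\le10H(u). \tag{16}$$
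The function $H_\theta=H(u_\theta)$ is convex in $\theta$ and vanishes at $\theta^*$.

**Step 2: localization.** Let $F(\theta)=\sum_{i\le m}\log u_\theta(Z_i)$. It is concave, and $F(\theta^*)=0$. Write $F_*=\max F$ and $\theta'=\frac9{10}\theta^*+\frac1{10}\theta$. Define the following integrals over $\theta\in\Theta$:
$$I=\int e^{-mH_\theta/2},\qquad J=\int e^{F(\theta)/2},$$
$$A_1=\int e^{F(\theta)/2+mH_\theta/2},\qquad A_2=\int e^{3F(\theta)/4},\qquad A_3=\int e^{-F(\theta')/2-mH_\theta}.$$
Each $A_i$ has expectation at most $I$. For the three integrals this follows, respectively, from
$$Pu_\theta^{1/2}\le e^{-H_\theta},\qquad Pu_\theta^{3/4}\le\big(Pu_\theta\cdot Pu_\theta^{1/2}\big)^{1/2}\le e^{-H_\theta/2},\qquad Pu_{\theta'}^{-1/2}\le e^{H_\theta/2}.$$
The last inequality uses (16), together with $u_{\theta'}\ge9/10$ and $H_{\theta'}\le H_\theta/10$.

With probability at least $1-3\varepsilon/4$, all three $A_i$ are at most $e^{\Lambda_4}I$. Work on this event. By (15) and Cauchy–Schwarz,
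$$J\ge10^{-d}\int e^{F(\theta')/2}\ge10^{-d}I^2/A_3\ge10^{-d}e^{-\Lambda_4}I.$$
Therefore $A_1/J$ and $A_2/J$ are at most $10^de^{2\Lambda_4}$.

Apply (15) with $s=2/3$, centred at a maximizer of $F$. This gives $A_2\ge(2/3)^de^{F_*/4}J$, so
$$F_*\le4d\log15+8\Lambda_4\le11d+8\Lambda_4. \tag{17}$$

We have $\nu\propto e^{-T}$ with $T=\beta(F_*-F)$. Let $\nu'$ have density $e^{F/2}/J$. Because $\beta\le1/2$, we have $\int e^{-T/(2\beta)}\le\int e^{-T}$. Hence, by Lemma 8,
$$K(\nu,\nu')\le\Big(\frac1{2\beta}-1\Big)\mathbb E_\nu T\le\Big(\frac1{2\beta}-1\Big)d.$$
Now (6) gives
$$m\,\mathbb E_\nu H_\theta\le2K(\nu,\nu')+2\log(A_1/J)\le d/\beta+3d+4\Lambda_4. \tag{18}$$

**Step 3: aggregation.** Condition on the first $m$ observations. Let $\rho$ be the law of $(\theta^*+\theta)/2$ for $\theta\sim\nu$. Since $T(\theta^*)=\beta F_*$, Lemma 8 and (17) give
$$K(\rho,\nu)\le3.5d+2\Lambda_4,\qquad \mathbb E_\rho T\le\tfrac12(\beta F_*+d)\le3.25d+4\beta\Lambda_4.$$
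By concavity, $\tilde f_{(\theta^*+\theta)/2}/f_{\theta^*}\ge\frac14+\frac14u_\theta+\frac12 f_\nu/f_{\theta^*}$. Apply (16) to the right side and use convexity of $H$ to obtain
$$-\mathbb E_\rho P\log(\tilde f_\theta/f_{\theta^*})\le7.5\,\mathbb E_\nu H_\theta. \tag{19}$$

By part 2 of Lemma 8, the ratios in the second stage satisfy $\ell_t(z,\theta)\le1+f_\theta(z)/f_\nu(z)\le d+2+T(\theta)$. Thus
$$x_t\le\log(d+2+\mathbb E_\rho T)\le b.$$
If the loss has oscillation at most $B$, then also $x_t\le\lambda B$.

Use (11) with $\kappa=0$, $u=\Lambda_4$ and $N=n-m+1\ge n/2$, together with $x\le\bar x$ from (12). With conditional probability at least $1-\varepsilon/4$,
$$Px\le\frac{2K(\rho,\nu)+2(1+b)\Lambda_4}{N}.$$
By (14) and (19), $\lambda[R(\hat\theta)-R(\theta^*)]\le Px+7.5\,\mathbb E_\nu H_\theta$. With (18), this yields
$$\lambda n\,[R(\hat\theta)-R(\theta^*)]\le59d+15d/\beta+(72+4b)\Lambda_4.$$
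Since $59d\le30d/\beta$, the theorem follows. ∎

## 7. Proof of Corollary 4

We may assume that the minimum on the right is finite, so $P$ has a density $p^*$. Use the loss $L(z,g)=\log(p^*(z)/g(z))$. The unknown factor $p^*$ cancels in both algorithms. Condition (V) holds with $\lambda=1$, $\delta=0$ and $\hat\pi(w)$ the point mass at the mixture $\mathbb E_wg$.

Apply (4) with uniform $\pi$ and with $\rho$ concentrated on a best $p_j$, and output $\mathbb E_{\hat\mu}h$. This gives the second upper bound in (i). The uniform mixture gives the bound $\log M$.

For (ii), apply (5) to the simplex, with $d=M-1$. The minimum is attained by lower semicontinuity of the divergence.

The lower bound in (i) is the usual unseen-symbol argument; compare [7]. On $\{0,\dots,M\}$, let $p_j$ put mass $1-t$ at $0$ and mass $t$ at $j$, where $0<t<1-\varepsilon^{1/n}$. Under each $p_j$, the all-zero sample has probability greater than $\varepsilon$. Let $p$ be the estimator's output on that sample, and let $\bar p=\frac1M\sum_jp_j$. Then
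$$\frac1M\sum_jK(p_j,p)=t\log M+K(\bar p,p)\ge t\log M.$$
So $Q\ge t\log M$. Let $t\uparrow1-\varepsilon^{1/n}$. The same argument applies to a risk averaged over a randomized output. ∎

## 8. Proof of Theorem 5

**Upper bound.** Write $g,h$ for the values $g(x),h(x)$, and put
$$\zeta=|y-h|^q-|y-g|^q,\qquad \zeta'=(h-g)\,\partial_h|y-h|^q,\qquad a=\max(|y-g|,|y-h|).$$
Then $\zeta\le\zeta'$ by convexity, and $|\zeta'|\le qa^{q-1}|h-g|$. Let $[t]$ denote $t$ clipped to $[-1,1]$, and set
$$\Phi=\min\big(|\lambda\zeta'|,|\lambda\zeta'|^2\big)\,\mathbf 1\{\lambda a^q>(q-1)/q\}.$$
We claim that
$$e^{[\lambda\zeta]}\le1+\lambda\zeta'+\Phi,\qquad \lambda\zeta-[\lambda\zeta]\le\Phi. \tag{20}$$
If $\lambda a^q\le(q-1)/q$, no clipping occurs, and $t\mapsto e^{-\lambda|t|^q}$ is concave on $[-a,a]$. Its tangent inequality gives $e^{\lambda\zeta}\le1+\lambda\zeta'$. Otherwise, use $\zeta\le\zeta'$ and the elementary bounds
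$$e^{[t]}\le1+t+\min(|t|,t^2),\qquad t-[t]\le\min(|t|,t^2),$$
whose left sides are nondecreasing in $t$. This proves (20).

Define $p,j,k$ by
$$\frac1p=\frac{q-1}s+\frac1r,\qquad j=\min(p,2),\qquad k=\frac sq\Big(1-\frac jp\Big).$$
Then $p\ge s/q\ge1$. The identity $(s+2-2s/r)/q-p=(p-2)(s/(qp)-1)$ shows that
$$j+k=\min\{p,\ (s+2-2s/r)/q\}=1/(1-\gamma).$$
Since $1\le j\le2$ and $k\ge0$,
$$\Phi\le C\lambda^{j+k}a^{(q-1)j+qk}|h-g|^j.$$
For $g\in\mathcal G$ and $h\in\operatorname{conv}\mathcal G$ we have $\|a\|_s\le3$ and $\|h-g\|_r\le2$. Also $((q-1)j+qk)/s+j/r=1$. Hölder's inequality therefore gives
$$P\Phi\le\Gamma:=C'\lambda^{1/(1-\gamma)},\qquad C'=C'(q,s,r).$$

Define $\delta$ by $\lambda\delta=\lambda\zeta-[\lambda\zeta]+\Gamma$, and let $\hat\pi(w)$ be the point mass at $h=\mathbb E_wg$. Then $\mathbb E_w\zeta'=0$, so (20) gives $P\log\mathbb E_we^{[\lambda\zeta]}\le\Gamma$. This is (V).

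By (20) again, $P\delta\le2\Gamma/\lambda$. The oscillation of $L(z,g)+\delta(z,g,h)$ in $g$ is at most $2/\lambda$. Apply Theorem 1(c) with $\alpha=1/2$, $c=0$ and uniform $\pi$. With probability at least $1-\varepsilon$, the predictor $\hat g=\mathbb E_{\hat\mu}h$ satisfies
$$R(\hat g)-\min_{\mathcal G}R\le\frac{2\Gamma}\lambda+\frac{4\log M+12\Lambda}{\lambda n}.$$
Choose $\lambda=((\log M+\Lambda)/n)^{1-\gamma}$.

**Lower bound.** Let $A\ge1$, and let $\xi$ be either $1/2$ or $A^{s/r-1}/2$. Under $P_\pm$, let $X\in\{0,1\}$ with $\mathbb P(X=1)=A^{-s}$. Put $Y=0$ when $X=0$. When $X=1$, let $Y\in\{-A,A\}$ have mean $\pm\xi A$. The dictionary is $g_\pm=\pm b\,\mathbf 1\{X=1\}$, where $b=c_qA^{s/r}$ and $c_q\le1/2$ is a small positive constant. The moment conditions hold.

Under $P_+$, the conditional risk of predicting $t$ at $X=1$ is
$$\varphi(t)=\tfrac{1+\xi}2|A-t|^q+\tfrac{1-\xi}2|A+t|^q.$$
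This function is convex, with $\varphi'(0)=-q\xi A^{q-1}$ and $\varphi''\le C_qA^{q-2}$ on $[0,A/2]$. Since $b\le2c_q\xi A$, a small enough $c_q$ ensures $\varphi(0)-\varphi(b)\ge\xi A^{q-1}b/2$. Hence a predictor with $\hat g(1)\le0$ has excess risk under $P_+$ at least
$$\tfrac12\,\xi A^{q-1-s}b. \tag{21}$$
The same holds under $P_-$ if $\hat g(1)>0$.

Choose $A\ge1$ so that $A^{-s}\xi^2=\Lambda/(12n)$, which is possible since $\Lambda\le n$. Then
$$K(P_+^{\otimes n},P_-^{\otimes n})=nA^{-s}\xi\log\frac{1+\xi}{1-\xi}\le3nA^{-s}\xi^2=\Lambda/4.$$
The Bretagnolle–Huber inequality [16, Lemma 2.6] says that the two error probabilities of any test between laws $P_1,P_2$ sum to at least $\frac12e^{-K(P_1,P_2)}$. So, under one of $P_\pm$, the excess risk is at least (21) with probability at least $\varepsilon^{1/4}/4>\varepsilon$.

For the two choices of $\xi$, the quantity (21) is a constant multiple of, respectively,
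$$(\Lambda/n)^{1-(q-1)/s-1/r}\qquad\text{and}\qquad(\Lambda/n)^{1-q/(s+2-2s/r)}.$$
The larger of these is $(\Lambda/n)^\gamma$. ∎
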